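\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Sbar}{{\overline{S}}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
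\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{ideaofproof}[theorem]{Idea of proof}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Units on \'etale covers of affine curves]{Units on \'etale covers of affine curves and the limits of the Baker--Bilu method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that over any algebraically closed field of characteristic $0$ other than $\Qbar$, every curve of genus $g \ge 2$ has a point whose complement has no finite \'etale cover with a nonconstant unit. Over $\Qbar$ we prove this for Galois covers of prime power degree. We also show that an $n$-punctured curve admitting a cover with a nonconstant unit has at most $2g-2+n$ moduli, and that this bound is optimal. In particular, a very general curve needs exactly $g-1$ punctures to admit such a cover.
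\end{abstract}

\maketitle

\section{Introduction}

Siegel's proof that a hyperbolic affine curve has finitely many integral points \cite{Sie29} gives no bound on their heights. Linear forms in logarithms give bounds for curves of genus at most $1$ and for superelliptic curves \cite{Bak69,BC70}. Bilu \cite[Theorem~E]{Bil95} isolated the geometry behind these cases: it is enough that some connected finite \'etale cover of the curve have two units that are multiplicatively independent modulo constants. So one would like to know which curves have a cover with even one nonconstant unit.

Throughout, $K$ is an algebraically closed field of characteristic $0$, and a \defi{nice} curve is one that is smooth, projective, and geometrically integral. Call a smooth integral affine curve $U$ over $K$ \defi{special} if some connected finite \'etale cover of $U$ has a nonconstant morphism to $\G_m$. By spreading out and specializing, this property is unchanged when $K$ is replaced by a larger algebraically closed field.

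\begin{conjecture}[Landesman--Poonen \cite{LP23}]
\label{conj}
Every nice curve $X$ over $\Qbar$ of genus at least $2$ has a point $x \in X(\Qbar)$ for which $X-\{x\}$ is not special.
\end{conjecture}

The main theorem of \cite{LP23} is the analogous statement over $\C$. It is deduced from the countability of the set of $x$ for which $X-\{x\}$ is special, and countability says nothing when $K$ is countable. We remove the restriction on the size of the field, and we allow any number of punctures.

\begin{theorem}
\label{thm:fields}
Suppose that $K$ is not algebraic over $\Q$. Let $X$ be a nice curve of genus at least $2$ over $K$, and let $n \ge 1$. Then the tuples of distinct points $(x_1,\ldots,x_n) \in X(K)^n$ for which $X-\{x_1,\ldots,x_n\}$ is not special are Zariski dense in $X^n$.
\end{theorem}

For most curves, one can replace ``some point'' by ``every point''. If $U=X-\{x_1,\ldots,x_n\}$ with $X$ nice of genus $g$, define the \defi{number of moduli} $\mu(U)$ to be the transcendence degree over $\Q$ of the residue field of the corresponding point of the moduli space $M_{g,n}$. Thus $0 \le \mu(U) \le 3g-3+n$.

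\begin{theorem}
\label{thm:moduli}
Let $U$ be the complement of $n \ge 1$ points in a nice curve of genus $g \ge 2$ over $K$. If $U$ is special, then
\[
\mu(U) \le 2g-2+n = -\chi(U).
\]
For every $g \ge 2$ and $n \ge 1$, equality holds for some special curve over $\C$.
\end{theorem}

Call a complex curve \defi{very general} if it lies on no proper subvariety of $M_g$ defined over $\Qbar$.

\begin{corollary}
\label{cor:general}
Let $X$ be a very general nice curve of genus $g \ge 2$ over $\C$. The smallest size of a finite nonempty set $R \subset X(\C)$ for which $X-R$ is special is $g-1$. In particular, if $g \ge 3$, there is no $x \in X(\C)$ for which $X-\{x\}$ is special.
\end{corollary}

We do not prove Conjecture~\ref{conj} itself. By Theorem~\ref{thm:fields}, $\Qbar$ is the only field for which the question remains. The height bound of \cite[\S3]{LP23} proves the conjecture for covers of bounded degree. We prove it for a class of covers whose degrees are unbounded and involve every prime.

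\begin{theorem}
\label{thm:Qbar}
Let $X$ be a nice curve of genus at least $2$ over $\Qbar$, and let $b \ge 1$. There are infinitely many $x \in X(\Qbar)$ with the following property. If a connected Galois finite \'etale cover of $X-\{x\}$ has prime power degree, or has degree $m\ell^r$ with $\ell$ prime and $m,\ell \le b$, then it has no nonconstant morphism to $\G_m$.
\end{theorem}

Two classical constructions show that Theorem~\ref{thm:moduli} and Corollary~\ref{cor:general} cannot be improved.

\begin{example}
\label{ex:hyperelliptic}
Let $X$ be the curve $y^2=\prod_{i=1}^{2g+1}(t-a_i)$, and let $x_1$ be its point at infinity. Adjoining $\sqrt{t-a_1}$ and $\sqrt{t-a_2}$ gives an \'etale cover of $X$. The sum and the difference of these square roots are regular away from the fiber over $x_1$, and their product is a nonzero constant. So $U=X-\{x_1,\ldots,x_n\}$ is special for any $x_2,\ldots,x_n$. If the $a_i$ and the $t(x_j)$ for $j \ge 2$ are algebraically independent, then $\mu(U)=(2g-1)+(n-1)$.
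\end{example}

\begin{example}
\label{ex:prym}
Let $X$ be any nice curve of genus $g \ge 2$. Let $f \colon Y \to X$ be a connected \'etale double cover, with involution $\iota$ and Prym variety $A$. Differences of points on the image of $y \mapsto 2[y-\iota y]$ generate $A$, and $\dim A=g-1$. So the map $Y^{g-1} \to A$ sending $(y_i)$ to $2\sum [y_i-\iota y_i]$ is surjective and generically finite. Since torsion points are dense, some tuple with distinct $f(y_i)$ maps to a torsion point. Then a multiple of $\sum(y_i-\iota y_i)$ is principal, so $X-\{f(y_1),\ldots,f(y_{g-1})\}$ is special.
\end{example}

\begin{remark}
In genus $2$, Ihara and Tamagawa found infinitely many $x$ for which $X-\{x\}$ is special (see \cite{Bil95,LP23}), and Corvaja, Lombardo, and Zannier \cite{CLZ24} applied Bilu's criterion to a dense set of once-punctured curves.

Our basic obstruction, Proposition~\ref{prop:psi}, is a topological version of the self-intersection computation in \cite[\S2]{LP23}. To deduce Theorem~\ref{thm:moduli}, we use a class introduced by Buryak, Shadrin, and Zvonkine \cite{BSZ16}, building on Faber \cite{Fab97}. Keel and Sadun \cite{KS03} earlier studied the vanishing of Chern classes of the Hodge bundle through the linear algebra of its curvature, as we do in Section~\ref{S:moduli}. The combination of Hilbert irreducibility with Frattini subgroups in Section~\ref{S:Qbar} comes from \cite[\S10.6]{Ser97}. It was applied to outer Galois representations for a fixed prime by Matsumoto and Tamagawa \cite{MT00} and by Hoshi \cite{Hos11}.
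\end{remark}

\section{Proof of Theorem~\ref{thm:fields}}
\label{S:fields}

\begin{ideaofproof}
In a family of punctured curves, a unit on a cover of the generic fiber gives a cohomology class with a nonzero residue and finite monodromy orbit. Such a class forces a positive combination of the cotangent classes at the punctures to vanish on the base, which is impossible if the punctures move freely. Having a finite orbit depends only on the monodromy group. So the Lefschetz theorem lets us cut the base down to a curve, whose generic point is then a $K$-point.
\end{ideaofproof}

\begin{notation}
\label{not:family}
Let $S$ be a smooth connected complex variety. Let $\calX \to S$ be a family of nice curves of genus $g \ge 2$ with disjoint sections $\sigma_1,\ldots,\sigma_n$, where $n \ge 1$. Let $\calU$ be the complement of the sections, and let $\psi_i=c_1(\sigma_i^*\omega_{\calX/S}) \in H^2(S,\Q)$. Let $F$ and $\Gamma$ be the topological fundamental groups of a fiber $U_s$ and of $\calU$. Since $F$ has trivial center, the sequence
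\[
1 \to F \to \Gamma \to \pi_1(S) \to 1
\]
is exact. An element of $F$ is \defi{peripheral} if it is conjugate to a power of a small loop around a puncture.

Consider pairs $(F',\alpha)$, where $F' \le F$ has finite index and $\alpha \colon F' \to \Q$ is a homomorphism that is nonzero on some peripheral element. The group $\Gamma$ acts on such pairs by conjugation. Call the family \defi{topologically special} if some pair has a finite orbit.
\end{notation}

\begin{lemma}
\label{lem:spread}
\hfill
\begin{enumerate}[\upshape (a)]
\item Let $S' \to S$ be a morphism of smooth connected varieties such that the image of $\pi_1(S')$ has finite index in $\pi_1(S)$. If the pullback of the family to $S'$ is topologically special, then so is the family over $S$.
\item Suppose that the family is defined over an algebraically closed field $k \subset \C$, and that $s \in S(\C)$ lies over the generic point of the $k$-variety $S$. If $U_s$ is special, then the family is topologically special.
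\end{enumerate}
\end{lemma}

\begin{proof}
(a) The homomorphism $\pi_1(\calU_{S'}) \to \Gamma$ is the identity on $F$, and its image has finite index.

(b) The geometric generic fiber is special. So there are a connected variety $S'$ \'etale over $S$, a finite \'etale cover $\calV \to \calU_{S'}$ with connected fibers over $S'$, and a morphism $u \colon \calV \to \G_m$ that is nonconstant on these fibers. Let $F'$ be the fundamental group of a fiber of $\calV$. Let $\alpha$ be the restriction to $F'$ of $u_* \colon \pi_1(\calV) \to \pi_1(\C^\times)=\Z$. Since $u$ vanishes at some puncture, $\alpha$ is nonzero on a peripheral element. The pair $(F',\alpha)$ is fixed by $\pi_1(\calV)$, which has finite index in $\pi_1(\calU_{S'})$. Now apply (a).
\end{proof}

\begin{proposition}
\label{prop:psi}
If the family is topologically special, then there are indices $i$ and $j$, possibly equal, and positive rational numbers $c$ and $c'$ such that $c\psi_i+c'\psi_j=0$ in $H^2(S,\Q)$.
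\end{proposition}

\begin{proof}
Let $(F',\alpha)$ have a finite orbit, and let $\Gamma'$ be its stabilizer. Then $F'$ is a normal subgroup of finite index in $F''=\Gamma' \cap F$. The restriction map $\Hom(F'',\Q) \to \Hom(F',\Q)^{F''}$ is bijective. So $\alpha$ extends uniquely to $F''$, and the extension is $\Gamma'$-invariant.

Let $\calV \to \calU$ and $M \to S$ be the finite covering spaces corresponding to $\Gamma'$ and to its image in $\pi_1(S)$. Then $\calV \to M$ is a fiber bundle whose fiber $V$ is the connected cover of $U_s$ with group $F''$, and
\[
\alpha \in H^1(V,\Q)^{\pi_1(M)}.
\]
After replacing $M$ by a finite cover, we may assume that $\pi_1(M)$ fixes each puncture of $V$.

Let $y$ be a puncture of $V$. Suppose that it lies over the section $\sigma_{i(y)}$ with ramification index $e_y$, and let $a_y$ be the value of $\alpha$ on a small positive loop around $y$. The numbers $a_y$ are not all zero, and $\sum_y a_y=0$ because the sum of these loops is null-homologous.

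The boundary of a tubular neighborhood of $\sigma_{i(y)}$ is an oriented circle bundle over $S$ with Euler class $-\psi_{i(y)}$. Let $T_y \subset \calV$ be the component of its preimage that surrounds $y$. This is an oriented circle bundle over $M$ that maps to the first one with degree $e_y$ on fibers. So its Euler class is the pullback of $-\psi_{i(y)}/e_y$.

Let $\beta=d_2(\alpha) \in H^2(M,\Q)$, where $d_2$ is the differential in the Leray--Serre spectral sequence of $\calV \to M$. By naturality for the inclusion $T_y \subset \calV$, the class $\beta$ is $a_y$ times the Euler class of $T_y$, up to a universal sign. Hence the class
\[
(a_y/e_y)\,\psi_{i(y)} \in H^2(M,\Q)
\]
is independent of $y$. Choose $y$ and $y'$ with $a_y>0>a_{y'}$, and subtract. This gives the required relation on $M$, and $H^2(S,\Q) \to H^2(M,\Q)$ is injective.
\end{proof}

\begin{lemma}
\label{lem:conf}
Let $X$ be a nice complex curve of genus at least $2$. Let $S \subset X^n$ be the complement of the diagonals, with its tautological family of $n$-punctured curves. Then $c\psi_i+c'\psi_j \ne 0$ in $H^2(S,\Q)$ for all $i,j$ and all $c,c'>0$.
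\end{lemma}

\begin{proof}
Here $\psi_i$ is the restriction of $p_i^*c_1(\omega_X)$, where $p_i \colon X^n \to X$ is the $i$th projection. If the relation held, then $c\,p_i^*c_1(\omega_X)+c'p_j^*c_1(\omega_X)$ would be a linear combination of the diagonals $\Delta_{rs}$ in $H^2(X^n,\Q)$. Among all of these classes, only $\Delta_{rs}$ has a nonzero K\"unneth component in $p_r^*H^1(X) \otimes p_s^*H^1(X)$. So every diagonal has coefficient $0$. This is impossible, because $\deg \omega_X>0$.
\end{proof}

We use the following form of the Lefschetz theorem \cite[Part~II, \S5.1]{GM88}. Let $W \subset \PP^N_\C$ be a smooth connected locally closed subvariety of dimension at least $2$. Then, for all linear subspaces $L$ of codimension $\dim W-1$ in a dense Zariski open subset of the Grassmannian, $W \cap L$ is a smooth connected curve and $\pi_1(W \cap L) \to \pi_1(W)$ is surjective.

\begin{proof}[End of proof of Theorem~\ref{thm:fields}]
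Given a proper closed subset $T \subset X^n$, we must find a tuple of distinct points outside $T$ whose complement in $X$ is not special. Both $X$ and $T$ descend to an algebraically closed subfield of finite positive transcendence degree. So we may assume that $K$ is such a field and that $K \subset \C$. Choose an algebraically closed subfield $k \subset K$ over which $K$ has transcendence degree $1$.

There is a smooth connected curve $B$ over $k$, with $k(B) \subset K$, such that $X$ spreads out to a family of nice curves $\calX \to B$ and $T$ spreads out to a closed subset $\calT \subset \calX^n_B$. Shrink $B$ so that $B(\C)$ is not simply connected. Let $S \subset \calX^n_B$ be the complement of the diagonals. The tautological family over $S$ is not topologically special: otherwise, restricting the relation of Proposition~\ref{prop:psi} to a fiber of $S \to B$ would contradict Lemma~\ref{lem:conf}.

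Apply the Lefschetz theorem to $S-\calT$, taking $L$ to be defined over $k$. This is possible because the $k$-points of the Grassmannian are Zariski dense. We obtain a smooth connected curve $C \subset S-\calT$ over $k$ for which the maps
\[
\pi_1(C) \to \pi_1(S-\calT) \to \pi_1(S) \to \pi_1(B)
\]
are all surjective. In particular, $C \to B$ is nonconstant, so we may embed $k(C)$ in $K$ over $k(B)$. This embedding is a generic point of $C$, and it defines a tuple $(x_1,\ldots,x_n) \in X(K)^n - T$ of distinct points. If $X-\{x_1,\ldots,x_n\}$ were special, then Lemma~\ref{lem:spread} would make the family topologically special over $C$, and then over $S$. We have just seen that it is not.
\end{proof}

\section{Proof of Theorem~\ref{thm:moduli}}
\label{S:moduli}

\begin{ideaofproof}
Spread a special curve out over its moduli and compactify the base. By Proposition~\ref{prop:psi}, a positive combination of $\psi$-classes is supported on the boundary. It is therefore annihilated by $\lambda_g\lambda_{g-1}\psi_2\cdots\psi_n$, which vanishes on the boundary. On the other hand, if the base has dimension greater than $2g-2+n$, the curvature of the Hodge bundle shows that the product is nonzero.
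\end{ideaofproof}

\begin{notation}
Let $\Sbar$ be a smooth connected complex projective variety of dimension $d$, carrying a family of stable $n$-pointed curves of genus $g \ge 2$. Let $S$ be the locus of smooth fibers. Assume that $S$ is nonempty and that $\Sbar-S$ is a normal crossings divisor. The classes $\psi_i$ are defined on $\Sbar$ by the same formula as before. Let $\E$ be the Hodge bundle on $\Sbar$, with fibers $H^0(X_s,\omega)$, and let $\lambda_i=c_i(\E)$. For $s \in S$, let $\kappa \colon T_sS \to H^1(X_s,T_{X_s})$ be the Kodaira--Spencer map of the underlying family of unpointed curves.
\end{notation}

The next theorem collects the known results that we need.

\begin{theorem}
\label{thm:known}
\hfill
\begin{enumerate}[\upshape (a)]
\item The bundle $\E$ is nef \cite{Fuj78,Kaw81}. Also, $c(\E)c(\E^\vee)=1$, and in particular $\lambda_g^2=0$ \cite[\S5]{Mum83}.
\item Over $S$, the curvature $\Theta$ of the Hodge metric on $\E$ satisfies $\langle \Theta(\tau,\bar\tau)v,v\rangle=\|\kappa(\tau)v\|^2$, where $\kappa(\tau)v \in H^1(X_s,\mathcal{O})$ is the cup product \cite{Gri70}.
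\item If $\Sbar \to \overline{M}_{g,n}$ is generically finite onto its image, then each $\psi_i$ is nef and big on $\Sbar$ \cite[Theorem~0.4]{Kee99}.
\item The product of $\lambda_g\lambda_{g-1}\psi_2\cdots\psi_n$ with the class of any component of $\Sbar-S$ is zero \cite[Proposition~2.1]{BSZ16}.
\item Let $L$ be a nef line bundle on a smooth projective variety of dimension $r$. If a closed positive current in $c_1(L)$ has absolutely continuous part $\theta$, then $L^r \ge \int \theta^r$ \cite[Theorem~1.2]{Bou02}.
\end{enumerate}
\end{theorem}

For (c), note that $\psi_i$ is the relative log dualizing sheaf for the map forgetting the $i$th point. Keel shows that this sheaf is nef, and big on every subvariety not contained in the boundary.

\begin{lemma}
\label{lem:pencil}
Suppose that the image of $S$ in $M_g$ has dimension at least $2g-1$. Then there are $s \in S$ and nonzero $v,w \in H^0(X_s,\omega)$ such that
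\[
\{\tau \in T_sS : \kappa(\tau)v=\kappa(\tau)w=0\}
\]
has codimension $2g-1$ in $T_sS$.
\end{lemma}

\begin{proof}
Choose a general $s$, so that $\kappa$ has rank at least $2g-1$. Let $N \subset H^0(X_s,\omega^2)$ be the annihilator of the image of $\kappa$ under Serre duality. Then $\dim N \le g-2$. Put
\[
A=vH^0(\omega)+wH^0(\omega) \subset H^0(\omega^2).
\]
The displayed subspace of $T_sS$ is the kernel of the map $T_sS \to A^\vee$ induced by $\kappa$. So it suffices to choose $v$ and $w$ with $\dim A=2g-1$ and $A \cap N=0$.

Suppose first that $X_s$ is not hyperelliptic. Let $D$ be a sum of $g-2$ general points. Then no nonzero element of $N$ vanishes on $D$. By the general position theorem \cite[Chapter~III, \S1]{ACGH85}, $|\omega(-D)|$ is a pencil without base points, and $h^0(D)=1$. Let $v,w$ be a basis of $H^0(\omega(-D))$. By the base point free pencil trick, the kernel of the multiplication map $H^0(\omega(-D)) \otimes H^0(\omega) \to A$ is $H^0(\mathcal{O}(D))$. So $\dim A=2g-1$. Every element of $A$ vanishes on $D$, so $A \cap N=0$.

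Now suppose that $X_s$ is hyperelliptic, say $y^2=f(t)$. Since $s$ is general, all the fibers over $S$ are hyperelliptic. So the image of $\kappa$ lies in the part of $H^1(X_s,T_{X_s})$ fixed by the hyperelliptic involution. That part has dimension $2g-1$, so it equals the image, and $N$ is the anti-invariant part of $H^0(\omega^2)$. Take $v=dt/y$ and $w=t^{g-1}dt/y$. Then $A$ has the basis $t^r(dt/y)^2$ for $0 \le r \le 2g-2$, and these forms are invariant.
\end{proof}

\begin{proposition}
\label{prop:positive}
Suppose that the image of $S$ in $M_g$ has dimension at least $2g-1$. Let $m=d-2g+1$, and let $L_1,\ldots,L_m$ be nef and big $\Q$-divisor classes on $\Sbar$. Then
\[
\int_{\Sbar}\lambda_g\lambda_{g-1}L_1\cdots L_m>0.
\]
\end{proposition}

\begin{proof}
Let $\PP(\E)$ be the bundle of rank $1$ quotients of $\E$, and let $\xi=c_1(\mathcal{O}(1))$. By Theorem~\ref{thm:known}(a), $\xi$ is nef, and $\xi^{g-1+i}$ pushes forward to $\lambda_i$. Let
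\[
p \colon \calP=\PP(\E) \times_{\Sbar} \PP(\E) \to \Sbar,
\]
and let $\zeta$ be the sum of the two pullbacks of $\xi$. Then $\zeta$ is nef and $\dim \calP=4g-3+m$. The binomial theorem and the relation $\lambda_g^2=0$ give
\begin{equation}
\label{E:push}
p_*\zeta^{4g-3}=2\binom{4g-3}{2g-1}\lambda_g\lambda_{g-1},
\qquad
p_*\zeta^{j}=0 \quad \text{for } j>4g-3.
\end{equation}
So we must prove that $\zeta^{4g-3}L_1\cdots L_m>0$ on $\calP$, where we omit $p^*$ from the notation.

By Kodaira's lemma, there is an ample $\Q$-divisor $H$ on $\Sbar$ such that each $L_i-H$ is numerically equivalent to an effective $\Q$-divisor. A product of nef classes has nonnegative degree on an effective divisor. Replacing the $L_i$ by $H$ one at a time, we see that it suffices to prove $\zeta^{4g-3}H^m>0$.

The Hodge metric induces a metric on the line bundle with class $\zeta$ over $p^{-1}(S)$. Let $\theta$ be its curvature form. Identify a rank $1$ quotient of $H^0(X_s,\omega)$ with the line orthogonal to its kernel. Then a point of $p^{-1}(s)$ is a pair of lines, spanned by unit vectors $v$ and $w$. At this point the Chern connection splits the tangent space of $\calP$ into a vertical part and a copy of $T_sS$. By Theorem~\ref{thm:known}(b), $\theta$ is the orthogonal sum of a positive definite form on the vertical part and a positive multiple of
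\[
\tau \longmapsto \|\kappa(\tau)v\|^2+\|\kappa(\tau)w\|^2.
\]
So $\theta$ is semipositive. At the point given by Lemma~\ref{lem:pencil}, it has rank $4g-3$, and its kernel is an $m$-dimensional subspace of $T_sS$. Let $\eta$ be the pullback of a K\"ahler form representing $H$. Then $\theta^{4g-3} \wedge \eta^m$ is nonnegative on $p^{-1}(S)$ and positive at that point.

Next, we check that $\theta$ extends to a closed positive current in the class $\zeta$. A nonzero section of the dualizing sheaf of a stable curve has positive, possibly infinite, $L^2$ norm. By Fatou's lemma, the Hodge norm on $\E|_S$ is therefore bounded below by some continuous norm defined on all of $\E$. So the dual norm is bounded above. The local potentials of $\theta$ are sums of logarithms of dual norms of holomorphic sections. Thus they are plurisubharmonic and locally bounded above near $p^{-1}(\Sbar-S)$, and so they extend across this divisor.

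For rational $\epsilon>0$, Theorem~\ref{thm:known}(e) now gives
\[
(\zeta+\epsilon H)^{4g-3+m}
\ge \int_{p^{-1}(S)}(\theta+\epsilon\eta)^{4g-3+m}
\ge \binom{4g-3+m}{m}\epsilon^m\int_{p^{-1}(S)}\theta^{4g-3}\wedge\eta^m.
\]
By \eqref{E:push}, the left side is $\binom{4g-3+m}{m}\epsilon^m\,\zeta^{4g-3}H^m+O(\epsilon^{m+1})$. Letting $\epsilon \to 0$ shows that $\zeta^{4g-3}H^m>0$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:moduli}]
Example~\ref{ex:hyperelliptic} gives the cases of equality. For the inequality, suppose that $U$ is special and that $d=\mu(U) \ge 2g-1+n$. After descending to a subfield of finite transcendence degree and embedding it in $\C$, we may assume that $K=\C$.

Let $Z \subset \overline{M}_{g,n}$ be the smallest closed subvariety over $\Qbar$ containing the moduli point of $U$. It has dimension $d$. Some finite cover of $Z$ carries a family of stable pointed curves inducing the map to $\overline{M}_{g,n}$ \cite[Proposition~2.7]{Kol90}. Resolving singularities, we obtain a variety $\Sbar$ as above, defined over $\Qbar$ and generically finite over $Z$. Moreover, $U \simeq U_s$ for some $s \in S(\C)$ lying over the generic point.

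By Lemma~\ref{lem:spread}(b) and Proposition~\ref{prop:psi}, some class $L=c\psi_i+c'\psi_j$ with $c,c'>0$ vanishes in $H^2(S,\Q)$. So in $H^2(\Sbar,\Q)$, the class $L$ is a linear combination of the components of $\Sbar-S$. Since $d-2g+2-n \ge 1$, Theorem~\ref{thm:known}(d) gives
\[
\int_{\Sbar}\lambda_g\lambda_{g-1}\,\psi_2\cdots\psi_n\,L^{d-2g+2-n}=0.
\]
On the other hand, $\psi_2,\ldots,\psi_n$ and $L$ are nef and big by Theorem~\ref{thm:known}(c). The image of $S$ in $M_g$ has dimension at least $d-n \ge 2g-1$. So Proposition~\ref{prop:positive} says that the same integral is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
For every $R$ we have $\mu(X-R) \ge 3g-3$. If $X-R$ is special, then Theorem~\ref{thm:moduli} gives $\#R \ge g-1$. Example~\ref{ex:prym} attains this bound.
\end{proof}

\section{Algebraic points}
\label{S:Qbar}

In this section we prove Theorem~\ref{thm:Qbar}. We look for a point $x$ at which the Galois group acts with all of the relevant geometric monodromy, so that Proposition~\ref{prop:psi} applies. Hilbert irreducibility arranges this for any finite set of primes. To handle the remaining primes simultaneously, we prescribe the trace of $x$ in the Jacobian.

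\begin{notation}
Let $X$ have genus $g \ge 2$ and Jacobian $J$. Let $k$ be a number field over which $X$, a point $x_0$, and all endomorphisms of $J$ are defined. Write $G_L=\Gal(\Qbar/L)$. Let $\calU \to X$ be the family with fiber $X-\{x\}$ over $x$. There is an exact sequence of \'etale fundamental groups
\[
1 \to \widehat{F} \to \pi_1(\calU) \to \pi_1(X) \to 1,
\]
in which $\widehat{F}$ is the group of a geometric fiber.

Let $\widehat{F}_m$ be the intersection of the open subgroups of $\widehat{F}$ of index at most $m$. For a prime $\ell$, let $Q_{m,\ell}$ be the quotient of $\widehat{F}$ by the kernel of the map from $\widehat{F}_m$ to its maximal pro-$\ell$ quotient. A Galois cover of degree $m'\ell^r$ with $m' \le m$ corresponds to an open subgroup of $Q_{m,\ell}$, because a Sylow $\ell$-subgroup of its group has index at most $m$.

For $Q=Q_{m,\ell}$, let $\rho_Q \colon \pi_1(X) \to \Out(Q)$ be the outer action, and let $\Lambda_Q=\rho_Q(\pi_1(X_\Qbar))$. A point $x \in X(\Qbar)$ gives a homomorphism $s_x \colon G_{k(x)} \to \pi_1(X)$, well defined up to conjugation. Call $x$ \defi{$Q$-full} if $\Lambda_Q \subset \rho_Q(s_x(G_{k(x)}))$.
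\end{notation}

\begin{lemma}
\label{lem:full}
If $x$ is $Q$-full, then no cover of $X_\Qbar-\{x\}$ corresponding to an open subgroup of $Q$ has a nonconstant unit.
\end{lemma}

\begin{proof}
Let $Q=Q_{m,\ell}$, and suppose that such a cover $V$ has a nonconstant unit $u$. Passing to a further cover, we may assume that $V$ corresponds to a characteristic open subgroup $Q' \le Q$ and that $\pi_1(V) \subset \widehat{F}_m$. Then $Q'$ is the maximal pro-$\ell$ quotient of $\pi_1(V)$. So $u$ induces a homomorphism $\alpha \colon Q' \to \Z_\ell(1)$. Since $V$ and $u$ are defined over a number field, an open subgroup of $\pi_1(X_{k(x)}-\{x\})$, acting by conjugation, preserves the line $\Q_\ell\alpha$.

The image of $\pi_1(X_{k(x)}-\{x\})$ in $\Aut(Q)$ contains the inner automorphisms, and its image in $\Out(Q)$ contains $\Lambda_Q$. So it contains the image of the topological group $\Gamma=\pi_1(\calU(\C))$. Hence a finite index subgroup of $\Gamma$ preserves $\Q_\ell\alpha$. Now $\Gamma$ permutes the finitely many conjugacy classes of small loops around the punctures of $V$, and $\alpha$ is nonzero on one of these. So a smaller finite index subgroup of $\Gamma$ fixes $\alpha$.

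On the topological fundamental group of $V$, the map $\alpha$ is $u_* \colon \pi_1(V(\C)) \to \Z$ times a generator of $\Z_\ell(1)$. Thus $\calU \to X$ is topologically special. This contradicts Proposition~\ref{prop:psi} and Lemma~\ref{lem:conf}.
\end{proof}

\begin{lemma}
\label{lem:frattini}
Let $Q=Q_{m,\ell}$, and let $k'/k$ be finite. There is a finite quotient of $\pi_1(X_{k'})$ such that $x$ is $Q$-full whenever $s_x(G_{k'(x)})$ surjects onto this quotient.
\end{lemma}

\begin{proof}
The group $Q$ is topologically finitely generated and virtually pro-$\ell$, so $\Out(Q)$ is virtually pro-$\ell$ \cite[Chapter~5]{DDMS99}. The group $\rho_Q(\pi_1(X_{k'}))$ is generated by $\Lambda_Q$ and $\rho_Q(s_{x_0}(G_{k'}))$. The first of these is topologically finitely generated. By Grothendieck's specialization theorem \cite[Expos\'e~XIII]{SGA1}, the representation $\rho_Q \circ s_{x_0}$ is unramified outside finitely many primes. A number field has only finitely many extensions of degree $\ell$ unramified outside a given finite set, so the second group is topologically finitely generated too.

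It follows that the Frattini subgroup of $\rho_Q(\pi_1(X_{k'}))$ is open \cite[\S10.6]{Ser97}. Take the quotient by it. A closed subgroup surjecting onto this quotient is the whole group.
\end{proof}

We now turn to the groups $Q_{1,\ell}$ for large $\ell$. Let $k_\ell/k$ be the extension cut out by $\rho_{Q_{1,\ell}} \circ s_{x_0}$. The Frattini quotient of $Q_{1,\ell}$ is $J[\ell]$, because there is only one puncture. An automorphism group of a finitely generated pro-$\ell$ group that acts trivially on the Frattini quotient is pro-$\ell$. So $k_\ell$ is a pro-$\ell$ extension of $k(J[\ell])$.

For a point $P \in J(L)$, where $L \supset k(J[\ell])$, let $\delta_P \colon G_L \to J[\ell]$ be the Kummer homomorphism. It is defined by $\delta_P(\sigma)=\sigma P'-P'$ for any $P'$ with $\ell P'=P$.

\begin{lemma}
\label{lem:kummer}
If $\delta_{[x-x_0]}$ maps $G_{k_\ell(x)}$ onto $J[\ell]$, then $x$ is $Q_{1,\ell}$-full.
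\end{lemma}

\begin{proof}
Let $Q=Q_{1,\ell}$. The group $\pi_1(X_\Qbar)$ acts trivially on $J[\ell]$, so $\Lambda_Q$ is pro-$\ell$. Its Frattini quotient is therefore a quotient of $H_1(X_\Qbar,\F_\ell)=J[\ell]$. For $\sigma \in G_{k_\ell(x)}$, put
\[
\gamma(\sigma)=s_x(\sigma)s_{x_0}(\sigma)^{-1} \in \pi_1(X_\Qbar).
\]
Then $\rho_Q(s_x(\sigma))=\rho_Q(\gamma(\sigma)) \in \Lambda_Q$. The maximal abelian cover of $X_\Qbar$ of exponent $\ell$ is the pullback of multiplication by $\ell$ on $J$. So the image of $\gamma(\sigma)$ in $J[\ell]$ is $\delta_{[x-x_0]}(\sigma)$, up to sign. Thus the closed subgroup $\rho_Q(s_x(G_{k_\ell(x)}))$ of $\Lambda_Q$ surjects onto the Frattini quotient, and so equals $\Lambda_Q$.
\end{proof}

Fix $N=9g+3$.

\begin{lemma}
\label{lem:disjoint}
Let $\ell \ne 3$, let $k'/k$ be finite, and let $L/k'$ be Galois with group $S_N$. Then $\Gal(k_\ell L/k_\ell k')$ contains $A_N$.
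\end{lemma}

\begin{proof}
This group is normal in $S_N$, so we need only show that it is nontrivial. If it were trivial, then the subgroup $(\Z/3\Z)^{3g+1}$ of $S_N$ would be a subquotient of $\Gal(k_\ell/k)$. It would then be a quotient of a $3$-subgroup of $\GL_{2g}(\F_\ell)$. Such a subgroup is monomial over $\overline{\F}_\ell$, so it is an extension of a $3$-subgroup of $S_{2g}$ by a finite group of diagonal matrices. The former has order at most $3^g$, and the latter is generated by $2g$ elements. So $3g$ elements generate the subgroup, a contradiction.
\end{proof}

Every divisor of degree $N$ on $X$ is very ample. So the generic member of its complete linear system has Galois group $S_N$ \cite[Chapter~III, \S1]{ACGH85}.

\begin{lemma}
\label{lem:point}
There are a finite extension $k'/k$ and points $z_1,z_2 \in X(k')$ such that, for $P=[z_1-z_2]$ and all sufficiently large $\ell$, the map $\delta_P \colon G_{k_\ell k'} \to J[\ell]$ is surjective.
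\end{lemma}

\begin{proof}
Let $z_1+\cdots+z_N$ be the generic member of $|Nx_0|$. Then $(z_1,z_2)$ is a generic point of $X^2$, so no nonzero endomorphism of $J$ kills $[z_1-z_2]$. Apply Hilbert's irreducibility theorem, together with N\'eron's specialization theorem \cite[\S11.1]{Ser97} for the Weil restriction of $J$ from the splitting field. We obtain a $k$-rational member $z_1+\cdots+z_N$ whose splitting field $k'$ has group $S_N$, and such that no nonzero endomorphism kills $P=[z_1-z_2]$.

The multiples of $P$ are then Zariski dense in $J$. For any point with this property, Ribet's Kummer theory shows that $\delta_P \colon G_{k'(J[\ell])} \to J[\ell]$ is surjective for all large $\ell$. (See \cite{Rib79}, and \cite[Theorem~1]{Ber88} for the unconditional form, which uses theorems of Faltings and Serre.) Fix such an $\ell>3$.

Suppose that $\chi \colon J[\ell] \to \F_\ell$ is a nonzero linear form and that $\chi \circ \delta_P$ vanishes on $G_{k_\ell k'}$. Then $\chi \circ \delta_P$ factors through $\Gal(k_\ell k'/k'(J[\ell]))$. By Lemma~\ref{lem:disjoint}, some $\tau \in G_{k_\ell}$ permutes the $z_i$ by $(12)(34)$. Since $\tau$ acts trivially on $k_\ell$, its image in $\Gal(k_\ell k'/k)$ commutes with every element acting trivially on $k'$. So $\chi \circ \delta_P$ is invariant under conjugation by $\tau$. But $\tau$ fixes $J[\ell]$ and sends $P$ to $-P$, so $\delta_P(\tau\sigma\tau^{-1})=-\delta_P(\sigma)$. Hence $\chi \circ \delta_P$ vanishes on all of $G_{k'(J[\ell])}$, a contradiction.
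\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm:Qbar}]
Take $k'$ and $P=[z_1-z_2]$ from Lemma~\ref{lem:point}. Let $\Sigma$ be the finite set consisting of the primes $\ell \le \max(b,3)$ and the primes for which the surjectivity in that lemma fails. Let $X' \to X_{k'}$ be a connected Galois finite \'etale cover that dominates the covers given by Lemma~\ref{lem:frattini} for the groups $Q_{b,\ell}$ with $\ell \in \Sigma$.

Consider the linear system $|z_1-z_2+Nx_0| \simeq \PP^{N-g}_{k'}$. The incidence variety $I=\{(x,D) : x \in D\}$ is finite over $\PP^{N-g}_{k'}$, and it is a projective bundle over $X_{k'}$. So $I \times_{X_{k'}} X'$ is integral. By Hilbert's irreducibility theorem, there are infinitely many $k'$-rational members $D$ such that the splitting field of $D$ has group $S_N$ over $k'$, and such that the fiber of $I \times_{X_{k'}} X'$ over $D$ is the spectrum of a field. Let $x$ be a point of such a $D$. Different choices of $D$ give different points $x$.

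The group $s_x(G_{k'(x)})$ surjects onto $\Gal(X'/X_{k'})$. So $x$ is $Q_{b,\ell}$-full for every $\ell \in \Sigma$.

Now let $\ell \notin \Sigma$. By Lemma~\ref{lem:disjoint}, $D$ remains a single Galois orbit over $k_\ell k'$. So the trace of $[x-x_0]$ from $k_\ell k'(x)$ to $k_\ell k'$ is $[D-Nx_0]=P$. The Kummer map carries traces to corestrictions. Hence, for every nonzero linear form $\chi$ on $J[\ell]$, the corestriction of $\chi \circ \delta_{[x-x_0]}$ is $\chi \circ \delta_P$, which is nonzero. Thus $\delta_{[x-x_0]}$ maps $G_{k_\ell k'(x)}$ onto $J[\ell]$. By Lemma~\ref{lem:kummer}, $x$ is $Q_{1,\ell}$-full.

Every cover in the statement of the theorem corresponds to an open subgroup of $Q_{b,\ell}$ for some $\ell \in \Sigma$, or of $Q_{1,\ell}$ for some $\ell \notin \Sigma$. Lemma~\ref{lem:full} completes the proof.
\end{proof}

\begin{question}
Is there a point $x \in X(\Qbar)$ that is $Q_{m,2}$-full for every $m$? By Lemma~\ref{lem:full}, such a point would satisfy Conjecture~\ref{conj}. Our argument gives a point for each $m$, but the point depends on $m$.
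\end{question}

\end{document}
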